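\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\newtheorem{Example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}
\numberwithin{equation}{section}
\newcommand{\mc}[1]{\mathcal{#1}}

\title{The perfect matching scheme is determined by its intersection numbers.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The association scheme of the Gelfand pair $(S_{2n},B_n)$ is shown to be determined by its
intersection numbers for every $n$. One intersection matrix suffices.
We also find all pairs $(n,\alpha)$ for which the Jack connection coefficients are the
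intersection numbers of an association scheme. For $n\geq 4$ only $\alpha=1$ and $\alpha=2$ occur.
\end{abstract}

\section{\textbf{Introduction.}}

A (symmetric) {\em association scheme} on a finite set $X$ is a partition of $X\times X$ into
symmetric relations $R_i$, one of them the diagonal, such that for $(x,y)\in R_k$ the number
$$
p_{ij}^k=\#\{z\in X:\ (x,z)\in R_i,\ (z,y)\in R_j\}
$$
depends only on $i,j,k$. These {\em intersection numbers} are the structure constants of a
commutative algebra. When $X=G/K$ and the relations are the $G$-orbits, it is the algebra of
double cosets of $K$. A basic problem of the subject is to decide whether a given scheme can be
recovered from its intersection numbers; see \cite{BI}.

We solve this problem for the {\em perfect matching scheme}, in which $G=S_{2n}$ and $K$ is the
hyperoctahedral group $B_n$. Its points are the perfect matchings of a set of size $2n$, and the
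relation between two matchings records the lengths of the cycles in their union. We prove that
every scheme with the same intersection numbers is isomorphic to it.

The closest earlier result concerns the scheme of conjugacy classes of $S_n$. Tomiyama and
Yamazaki showed, in \cite{TY} and a companion paper cited there, that it is determined by its
intersection numbers for $n\geq5$. For $n=4$ it is not. The perfect matching scheme turns out to
have no such exception.

The two schemes belong to one family of algebras. Using Jack polynomials, Goulden and Jackson
\cite{GJ} defined numbers $c_{\mu\nu}^\lambda(\alpha)$, indexed by three partitions of $n$, which
are the intersection numbers of the class scheme at $\alpha=1$ and of the matching scheme at
$\alpha=2$. Their Matchings-Jack conjecture says that these are polynomials in $\alpha-1$ with
nonnegative integer coefficients; the integrality is a theorem of Ben Dali \cite{BD}. It is
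therefore natural to ask whether other values of $\alpha$ also come from association schemes.
We answer this completely. For $n\geq 3$ there are exactly two further cases,
$(n,\alpha)=(3,4)$ and $(3,10)$. The second is realized by the Cameron graph of the Mathieu group
$M_{22}$. We have not found either of the two questions answered in the literature.

There are two corollaries. The flip graph on perfect matchings is identified, among all graphs,
by the two-dimensional Weisfeiler--Leman algorithm. Also, for $n\geq4$ no finite Gelfand pair has
the Jack connection coefficients as its structure constants unless $\alpha$ is $1$ or $2$.

The uniqueness proof uses near polygons, introduced by Shult and Yanushka \cite{SY}, and a theorem
of Brouwer and Wilbrink \cite{BW} on their convex subspaces. The flip graph is a known near polygon.
It appears in the work of Brouwer, Cohen, Hall and Wilbrink \cite{BCHW}, whose classification of
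near hexagons covers the geometry that arises for $n=4$. De Bruyn and Vandecasteele \cite{DV}
classified the dense near polygons with three points per line under the assumption that there is a
chain of {\em big} convex subspaces, each within distance one of every point of the next. Our main
step is to show that the intersection numbers force big subspaces to exist. A counting bound and
an eigenvalue bound for their size agree exactly. We then recover the $2n$ underlying symbols
directly, without using either classification.

The paper is arranged as follows. Section 2 collects the facts about partitions and Jack
polynomials that we need. Section 3 introduces graphs having one prescribed intersection matrix
and develops their invariants. The results are stated in Section 4. Uniqueness is proved in
Section 5, and the other values of $\alpha$ are treated in Section 6.

\section{\textbf{Notation and Preliminaries for Jack Polynomials.}}

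Throughout, $n\geq2$ is an integer and $\alpha$ is a positive real number.

\subsection{Partitions.}

Let $\mc P_n$ be the set of partitions of $n$, and let $\ell(\lambda)$ be the number of parts of
$\lambda$. The conjugacy class of type $\lambda$ in $S_n$ has size $n!/z_\lambda$. We put
$$
\tau=(2,1^{n-2}),\qquad s(\lambda)=\sum_i\binom{\lambda_i}{2},\qquad
k_\lambda=\frac{\alpha^{n-\ell(\lambda)}\,n!}{z_\lambda}.
$$
If $\delta=n-\ell(\lambda)$, then the numbers $\lambda_i-1$ have sum $\delta$. Hence
\begin{equation}\label{E:s}
\delta\leq s(\lambda)\leq\binom{\delta+1}{2},
\end{equation}
and these bounds do not involve $n$.

\subsection{Cutting and joining.}

Define numbers $b_{\lambda\mu}$, for $\lambda,\mu\in\mc P_n$, by the identity of formal sums
\begin{equation}\label{E:b}
\sum_\mu b_{\lambda\mu}[\mu]=
\sum_i\frac{\lambda_i}{2}\sum_{r=1}^{\lambda_i-1}[\lambda^{i;r}]
+(\alpha-1)s(\lambda)[\lambda]
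+\alpha\sum_{i<j}\lambda_i\lambda_j[\lambda^{ij}].
\end{equation}
Here $\lambda^{i;r}$ is obtained by cutting $\lambda_i$ into parts $r$ and $\lambda_i-r$, and
$\lambda^{ij}$ by joining $\lambda_i$ and $\lambda_j$. The three terms on the right have total
weights
\begin{equation}\label{E:weights}
s(\lambda),\qquad(\alpha-1)s(\lambda),\qquad\alpha\Big(\binom n2-s(\lambda)\Big).
\end{equation}

\begin{Lemma}\label{L:cuts}
A partition $\lambda\neq(1^n)$ is determined by the numbers $b_{\lambda\mu}$ with
$\ell(\mu)=\ell(\lambda)+1$.
\end{Lemma}

\begin{proof}
These numbers have sum $s(\lambda)$. Cutting a part $m$ into $r$ and $m-r$ lowers $s$ by
$r(m-r)\geq m-1$, with equality only for $r=1$ and $r=m-1$. So the least possible drop is $m_0-1$,
where $m_0$ is the smallest part exceeding $1$, and it is attained by a single partition $\mu$.
Joining parts $m_0-1$ and $1$ of this $\mu$ gives $\lambda$.
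\end{proof}

\subsection{Jack connection coefficients.}

Give the symmetric functions of degree $n$ the scalar product for which the power sums are
orthogonal and $\langle p_\lambda,p_\lambda\rangle=z_\lambda\alpha^{\ell(\lambda)}=\alpha^nn!/k_\lambda$.
Write the Jack polynomials as $J_\theta=\sum_\lambda g_\lambda(\theta)p_\lambda$, normalized by
$g_{(1^n)}(\theta)=1$. We use two results of Stanley \cite[Sections 3 and 5]{St}; see also
\cite[Chapter VI]{Mac}.

\begin{enumerate}
\item The $J_\theta$, $\theta\in\mc P_n$, form an orthogonal basis, and
\begin{equation}\label{E:norm}
j_\theta:=\langle J_\theta,J_\theta\rangle=\prod_{\square\in\theta}
\big(\alpha a(\square)+l(\square)+1\big)\big(\alpha a(\square)+l(\square)+\alpha\big),
\end{equation}
where $a$ and $l$ are the arm and leg lengths.
\item The Laplace--Beltrami operator $p_\lambda\mapsto\sum_\mu b_{\lambda\mu}p_\mu$ has $J_\theta$
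as an eigenvector, with eigenvalue
$$
e_\theta=\sum_{(i,j)\in\theta}\big(\alpha(j-1)-(i-1)\big).
$$
\end{enumerate}
In particular the operator is self-adjoint. In coordinates,
\begin{equation}\label{E:eigen}
k_\lambda b_{\lambda\mu}=k_\mu b_{\mu\lambda},\qquad
\sum_\lambda g_\lambda(\theta)b_{\lambda\mu}=e_\theta\,g_\mu(\theta).
\end{equation}
Moving a box to a higher row increases $e_\theta$. Thus $e_\theta$ is strictly increasing in the
dominance order.

The functions $g_\lambda$ form a basis of the algebra of functions on $\mc P_n$. The {\em Jack
connection coefficients} are its structure constants:
$$
g_\mu g_\nu=\sum_\lambda c_{\mu\nu}^\lambda(\alpha)\,g_\lambda.
$$
Taking $\mu=(1^n)$ in (\ref{E:eigen}) gives $g_\tau(\theta)=e_\theta$, and therefore
\begin{equation}\label{E:cb}
c_{\mu\tau}^\lambda(\alpha)=b_{\lambda\mu}.
\end{equation}

\subsection{Perfect matchings.}

The union of two perfect matchings $x,y$ of a $2n$-set consists of cycles of lengths
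$2\lambda_1,2\lambda_2,\dots$, where a common edge counts as a cycle of length $2$. The partition
$\lambda$ is the {\em coset type} of $(x,y)$. The coset types are the relations of the perfect
matching scheme, whose intersection numbers are $c_{\mu\nu}^\lambda(2)$. Similarly, the numbers
$c_{\mu\nu}^\lambda(1)$ belong to the scheme on $S_n$ given by the cycle type of $x^{-1}y$.
See \cite{GJ} and \cite[Chapter VII]{Mac}.

The {\em flip graph} $\Phi_n$ is the relation of type $\tau$. Two matchings are adjacent in it if
they have exactly $n-2$ edges in common.

\section{\textbf{Invariants of a cut-and-join graph.}}

\subsection{Types and distances.}

\begin{Definition}
A {\em cut-and-join graph of order $(n,\alpha)$} is a finite nonempty simple graph $\Gamma$, with
vertex set $X$, together with a function $t:X\times X\to\mc P_n$ such that
\begin{enumerate}
\item $t(x,y)=(1^n)$ if and only if $x=y$;
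\item if $t(x,y)=\lambda$, then $y$ has exactly $b_{\lambda\mu}$ neighbors $z$ with $t(x,z)=\mu$.
\end{enumerate}
We call $t(x,y)$ the {\em type} of $(x,y)$.
\end{Definition}

We do not assume that $t$ is symmetric, or that it defines an association scheme.

\begin{Example}\label{X:scheme}
Suppose a scheme with relations $R_\lambda$ has intersection numbers $c_{\mu\nu}^\lambda(\alpha)$.
Since $g_{(1^n)}$ is the unit of the algebra, $R_{(1^n)}$ is the diagonal. By (\ref{E:cb}), the
graph $R_\tau$ is a cut-and-join graph, with $t=\lambda$ on $R_\lambda$. In particular $\Phi_n$,
with the coset type, is one of order $(n,2)$.
\end{Example}

For the rest of this section $\Gamma$ is a cut-and-join graph of order $(n,\alpha)$, with adjacency
matrix $A$ and distance function $d$.

\begin{Lemma}\label{L:basic}
\begin{enumerate}
\item $\Gamma$ is connected and regular of valency $\alpha\binom n2$, and
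$d(x,y)=n-\ell(t(x,y))$.
\item For each $x$, exactly $k_\lambda$ vertices $y$ satisfy $t(x,y)=\lambda$. Moreover
$|X|=\prod_{i=0}^{n-1}(1+\alpha i)$.
\item Every edge lies in exactly $\alpha-1$ triangles. In particular $\alpha$ is an integer.
\item The function $t$ is determined by the graph.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) The valency is the sum of the weights (\ref{E:weights}). As $y$ moves along an edge,
$\ell(t(x,y))$ changes by at most one, and it can be increased whenever $y\neq x$.

(2) Let $k'_\lambda$ be the number in question. Counting edges gives
$k'_\lambda b_{\lambda\mu}=k'_\mu b_{\mu\lambda}$, and $k'_{(1^n)}=1=k_{(1^n)}$. By (\ref{E:eigen})
and induction on $n-\ell(\lambda)$ we get $k'=k$. The sum of the $k_\lambda$ is the generating
function of $S_n$ by $n$ minus the number of cycles, which is the stated product.

(3) The neighbors of $x$ are the vertices of type $\tau$, and $b_{\tau\tau}=\alpha-1$.

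(4) Use induction on $d(x,y)$, and apply Lemma \ref{L:cuts} to the neighbors of $y$ that are
closer to $x$.
\end{proof}

\subsection{The spectrum.}

\begin{Lemma}\label{L:spectrum}
The eigenvalues of $A$ are the numbers $e_\theta$. The multiplicity of an eigenvalue $e$ is the
sum, over all $\theta$ with $e_\theta=e$, of
$$
m_\theta=\frac{\alpha^n\,n!}{j_\theta}\prod_{i=0}^{n-1}(1+\alpha i).
$$
\end{Lemma}

\begin{proof}
Fix $x$, and put $f_\theta(y)=g_\lambda(\theta)/k_\lambda$, where $\lambda=t(x,y)$. By
(\ref{E:eigen}), $Af_\theta=e_\theta f_\theta$. By Lemma \ref{L:basic}(2),
$$
\sum_y f_\theta(y)f_\eta(y)=\frac{\langle J_\theta,J_\eta\rangle}{\alpha^nn!}.
$$
So the $f_\theta$ form an orthogonal basis of the functions of $t(x,y)$. Since $f_\theta(x)=1$, the
indicator function of $x$ equals $\sum_\theta(\alpha^nn!/j_\theta)f_\theta$. Hence
$(A^r)_{xx}=\sum_\theta(\alpha^nn!/j_\theta)e_\theta^r$ for all $r\geq0$. Summing over $x$ gives
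$\operatorname{tr}A^r=\sum_\theta m_\theta e_\theta^r$.
\end{proof}

The three highest partitions in the dominance order are $(n)$, $(n-1,1)$ and, if $n\geq4$,
$(n-2,2)$. Each of them dominates all the remaining ones. Therefore the second largest eigenvalue is
\begin{equation}\label{E:second}
e_{(n-1,1)}=\alpha\binom{n-1}{2}-1,
\end{equation}
and $m_{(n-1,1)}$ and $m_{(n-2,2)}$ are integers.

\subsection{Lines.}

In this subsection and the next, $\alpha=2$. We call the vertices {\em points} and the triangles
{\em lines}. Two adjacent points lie on a unique line, and every point lies on $\binom n2$ lines.

\begin{Lemma}\label{L:near}
The distances from a point $x$ to the three points of a line are $i,i+1,i+1$ for some $i$.
\end{Lemma}

\begin{proof}
Put $f(y)=(-1/2)^{d(x,y)}$. By (\ref{E:weights}), with $s=s(t(x,y))$,
$$
(Af)(y)=\Big(-2s+s-\binom n2+s\Big)f(y)=-\binom n2f(y).
$$
The point--line incidence matrix $N$ satisfies $NN^T=A+\binom n2I$. Thus $N^Tf=0$, that is, $f$
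sums to zero on every line. The three distances differ by at most one, and only the stated pattern
gives the sum zero.
\end{proof}

A geometry in which every line has a unique point nearest to any given point is called a {\em near
polygon}. It is {\em dense} if its lines have at least three points and any two points at distance
two have at least two common neighbors. By Lemma \ref{L:near} and (\ref{E:s}), $\Gamma$ is a dense
near polygon.

\subsection{The degree of a convex subspace.}

A {\em convex subspace} is a nonempty set of points that contains every shortest path between two
of its points, and every line on two of its points. Points and lines are examples. A nonempty
intersection of convex subspaces is a convex subspace. We quote one theorem about them.

\begin{Theorem}[Brouwer and Wilbrink \cite{BW}; see also {\cite[Chapter 2]{DB}}]\label{T:BW}
In a dense near polygon, any two points $x,y$ lie in a unique convex subspace $C(x,y)$ of diameter
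$d(x,y)$. All points of $C(x,y)$ lie on the same number of lines contained in $C(x,y)$.
\end{Theorem}

By uniqueness, every convex subspace $F$ equals $C(u,v)$ for a pair $u,v\in F$ at maximal distance.
So we may define the {\em degree} $\deg F$ as the number of lines of $F$ through any one of its points.

\begin{Lemma}\label{L:convex}
Let $F$ be a convex subspace.
\begin{enumerate}
\item If $x,y\in F$, then $C(x,y)\subseteq F$.
\item If $F'\subseteq F$ is a convex subspace of the same degree, then $F'=F$.
\item If $x\in F$ and $y$ is a point of $F$ farthest from $x$, then $F=C(x,y)$ and
$\deg F=s(t(x,y))$. Hence a convex subspace of diameter $\delta$ has degree at most
$\binom{\delta+1}2$.
\item If $x\notin F$ is adjacent to $p\in F$, then $d(x,z)=1+d(p,z)$ for all $z\in F$. In
particular $p$ is the only neighbor of $x$ in $F$.
\item Any $r$ lines through a point lie in a convex subspace of diameter at most $r$.
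\end{enumerate}
\end{Lemma}

\begin{proof}
(1) The set $F\cap C(x,y)$ is a convex subspace of diameter $d(x,y)$ containing $x$ and $y$, so it
equals $C(x,y)$.

(2) Every line of $F$ through a point of $F'$ lies in $F'$, and $F$ is connected.

(3) By Lemma \ref{L:near}, each line of $F$ through $y$ contains exactly one point closer to $x$.
Conversely, each line through $y$ containing such a point lies in $C(x,y)$, by convexity. There are
$s(t(x,y))$ of these lines. Now apply (1), (2) and (\ref{E:s}).

(4) Suppose the point of the line $xp$ nearest to $z$ is not $p$. Then it lies on a shortest path
from $p$ to $z$, and so belongs to $F$. The whole line is then in $F$, contrary to $x\notin F$.

(5) Suppose $F$ contains the first $r-1$ lines through $x$, but not the last line $L$. Write
$F=C(x,y)$ by (3), and choose $x'\in L\setminus\{x\}$. By (4), $C(x',y)$ has diameter $d(x,y)+1$
and contains $x$. It therefore contains both $L$ and $F$.
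\end{proof}

Let $L,L'$ be distinct lines through $x$, and choose $u\in L$, $u'\in L'$ different from $x$. Then
$d(u,u')=2$, and $C(u,u')$ is the smallest convex subspace containing $L$ and $L'$. We denote it by
$\langle L,L'\rangle$. It contains at most three lines through $x$. By the uniqueness in Theorem
\ref{T:BW}, any two of these lines span it.

\section{\textbf{Main Results.}}

\begin{Theorem}\label{T:graph}
Every cut-and-join graph of order $(n,2)$ is isomorphic to the flip graph $\Phi_n$. Any such
isomorphism takes $t$ to the coset type.
\end{Theorem}

\begin{Theorem}\label{T:scheme}
Every association scheme with the intersection numbers of the perfect matching scheme is isomorphic
to it, by a bijection that preserves the labels of the relations.
\end{Theorem}

\begin{proof}
Apply Theorem \ref{T:graph} to the graph $R_\tau$ of Example \ref{X:scheme}.
\end{proof}

\begin{Theorem}\label{T:exist}
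For $n\geq2$ and real $\alpha>0$, the following are equivalent.
\begin{enumerate}
\item[(a)] Some association scheme has intersection numbers $c_{\mu\nu}^\lambda(\alpha)$.
\item[(b)] There is a cut-and-join graph of order $(n,\alpha)$.
\item[(c)] Either $\alpha\in\{1,2\}$, or $n=2$ and $\alpha$ is an integer, or $n=3$ and
$\alpha\in\{4,10\}$.
\end{enumerate}
\end{Theorem}

\begin{Corollary}
Let $n\geq4$, and let $K\subseteq G$ be finite groups. Suppose the $G$-orbits on $G/K\times G/K$
form a scheme with intersection numbers $c_{\mu\nu}^\lambda(\alpha)$. Then $\alpha=1$ or $\alpha=2$.
In the second case the scheme is the perfect matching scheme.
\end{Corollary}

\begin{proof}
Combine Theorems \ref{T:scheme} and \ref{T:exist}.
\end{proof}

The two-dimensional Weisfeiler--Leman algorithm starts by coloring the ordered pairs of vertices as
equal, adjacent or nonadjacent. It then refines the color of $(x,y)$ by the multiset of pairs of
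colors of $(x,z)$ and $(z,y)$, until the coloring is stable. It {\em distinguishes} two graphs if
their multisets of colors differ at some stage.

\begin{Corollary}
This algorithm distinguishes $\Phi_n$ from every graph not isomorphic to $\Phi_n$.
\end{Corollary}

\begin{proof}
Suppose it does not distinguish $\Gamma$ from $\Phi_n$. In both graphs, the stable color of $(x,y)$
determines $d(x,y)$ and the multiset of colors of $(x,z)$, for $z$ adjacent to $y$. By Lemma
\ref{L:cuts} and induction on distance, the color determines the coset type in $\Phi_n$. Give each
pair in $\Gamma$ the type that corresponds to its color. This makes $\Gamma$ a cut-and-join graph of
order $(n,2)$, and Theorem \ref{T:graph} applies.
\end{proof}

\begin{Remark}
Uniqueness fails for $(n,\alpha)=(3,4)$, where there are $78$ graphs \cite{CDS}. We do not decide
uniqueness for $(3,10)$. Theorem \ref{T:exist} does not decide the Matchings-Jack conjecture either.
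It shows only that the conjecture cannot be explained by a family of association schemes.
\end{Remark}

\section{\textbf{Proofs.}}

In this section we prove Theorem \ref{T:graph}. Let $\Gamma$ have order $(n,2)$. For $n=2$ it is a
triangle, as is $\Phi_2$, so we assume $n\geq3$.

\begin{Definition}
A {\em wall} is a convex subspace of diameter $n-2$ and degree $\binom{n-1}2$.
\end{Definition}

Every point $x$ lies in a wall, namely $C(x,y)$ for any $y$ with $t(x,y)=(n-1,1)$. A wall through
$x$ omits exactly $n-1$ of the lines through $x$. The walls will turn out to be the sets of matchings
that contain a given edge.

\begin{Proposition}\label{P:big}
Every point outside a wall $F$ has exactly one neighbor in $F$.
\end{Proposition}

\begin{proof}
Each point of $F$ has $2(n-1)$ neighbors outside $F$. By Lemma \ref{L:convex}(4), no outside point
is adjacent to two points of $F$. So exactly $(2n-1)|F|$ points are at distance at most one from $F$.
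It suffices to prove that $(2n-1)|F|\geq|X|$.

We use the standard eigenvalue bound for a regular induced subgraph. Let $e_0=n(n-1)$ be the valency.
By (\ref{E:second}), the second largest eigenvalue is $e_1=(n-1)(n-2)-1$. The subgraph on $F$ has
valency $e_1+1$. Split the indicator vector of $F$ into a constant vector and a vector orthogonal to
the constants. This gives
$$
(e_1+1)|F|=1_F^TA\,1_F\leq e_0\frac{|F|^2}{|X|}+e_1\Big(|F|-\frac{|F|^2}{|X|}\Big).
$$
Hence $|X|\leq(e_0-e_1)|F|=(2n-1)|F|$.
\end{proof}

\begin{Lemma}\label{L:third}
Let $F$ be a wall through $x$, and let $L,L'$ be distinct lines through $x$ that are not in $F$.
Then $\langle L,L'\rangle$ contains exactly one further line through $x$, and this line is in $F$.
\end{Lemma}

\begin{proof}
Write $\langle L,L'\rangle=C(x,y)$, where $d(x,y)=2$. Then $y\notin F$, by Lemma \ref{L:convex}(1).
Let $p$ be the neighbor of $y$ in $F$. By Lemma \ref{L:convex}(4), $p$ is adjacent to $x$. So the
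line $xp$ lies in both $C(x,y)$ and $F$. Finally, $C(x,y)$ has degree at most three.
\end{proof}

\begin{Proposition}\label{P:local}
Every point $x$ lies in exactly $n$ walls $F_1,\dots,F_n$. The lines through $x$ can be labelled
$L_{ij}$ by the two-element subsets of $\{1,\dots,n\}$, so that $L_{ij}\subseteq F_k$ if and only if
$k\notin\{i,j\}$.
\end{Proposition}

\begin{proof}
Choose a wall $F_n$ through $x$, and let $L_1,\dots,L_{n-1}$ be the lines through $x$ that it omits.
For distinct $i,j<n$, let $L_{ij}\subseteq F_n$ be the third line of $\langle L_i,L_j\rangle$ through
$x$.

We first show that the lines $L_{ij}$ are distinct. If $L_{ij}=L_{ik}$ with $j\neq k$, then
$\langle L_i,L_{ij}\rangle$ contains the four lines $L_i,L_j,L_k,L_{ij}$, which is impossible.
Suppose next that $L_{ij}=L_{kl}$ with $i,j,k,l$ distinct. By Lemma \ref{L:convex}(5) and (3), the
lines $L_i,L_j,L_k$ lie in a convex subspace of degree at most six. This subspace also contains the
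three distinct lines $L_{ij},L_{ik},L_{jk}$. It then contains $\langle L_k,L_{kl}\rangle$, and so a
seventh line $L_l$, a contradiction. By counting, the $L_{ij}$ are all the lines of $F_n$ through $x$.
We now put $L_{in}=L_i$.

For $i<n$, let $F_i$ be a convex subspace of diameter at most $n-2$ that contains the $n-2$ lines
$L_j$ with $j\neq i$. It contains all the $\binom{n-1}2$ lines $L_{jk}$ with $i\notin\{j,k\}$. By
Lemma \ref{L:convex}(3), it is a wall and contains no other line through $x$.

It remains to show that there are no other walls through $x$. Let $G$ be one, and put
$$
I=\{j<n:\ L_j\not\subseteq G\},\qquad m=|I|.
$$
Consider distinct $i,j<n$. If neither is in $I$, then $L_{ij}\subseteq\langle L_i,L_j\rangle\subseteq G$.
If both are in $I$, then $L_{ij}\subseteq G$ by Lemma \ref{L:third}. If $i\notin I$ and $j\in I$,
then $L_{ij}\not\subseteq G$, because $\langle L_i,L_{ij}\rangle$ contains $L_j$. Thus $G$ omits
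exactly $m+m(n-1-m)=m(n-m)$ lines through $x$. This number is $n-1$, so $m=1$ or $m=n-1$. In either
case $G$ has the same lines through $x$ as some $F_k$. Then $G\cap F_k$ has the same degree as $G$ and
$F_k$, and Lemma \ref{L:convex}(2) gives $G=F_k$.
\end{proof}

Let $D$ be the graph whose vertices are the walls, two walls being adjacent when they are
{\em disjoint}.

\begin{Lemma}\label{L:two}
Let $G$ be a wall not containing $x$, let $p$ be the neighbor of $x$ in $G$, and let $L$ be the line
$xp$. A wall $F$ through $x$ meets $G$ if and only if $L\subseteq F$. In particular, $G$ is adjacent
in $D$ to exactly two of the walls through $x$.
\end{Lemma}

\begin{proof}
If $L\subseteq F$, then $p\in F\cap G$. Conversely, let $z\in F\cap G$. By Lemma \ref{L:convex}(4),
$p$ lies on a shortest path from $x$ to $z$. Hence $p\in F$ and $L\subseteq F$. The last assertion
follows from Proposition \ref{P:local}.
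\end{proof}

\begin{Lemma}\label{L:D}
The graph $D$ has the following properties.
\begin{enumerate}
\item It has $\binom{2n}2$ vertices and is regular of valency $4(n-1)$.
\item The common neighbors of two distinct nonadjacent vertices induce a $4$-cycle.
\item Two adjacent vertices have $2n-2$ common neighbors.
\item No vertex has three pairwise nonadjacent neighbors.
\end{enumerate}
\end{Lemma}

\begin{proof}
Fix a point $x$, and use the notation of Proposition \ref{P:local}. Write $L_{ij}=\{x,y,y'\}$. Let
$\mc G_{ij}$ be the set of walls that contain $y$ or $y'$ but do not contain $L_{ij}$. It consists of
two walls through $y$ and two walls through $y'$. By Proposition \ref{P:big}, the sets $\mc G_{ij}$
partition the walls not containing $x$. By Lemma \ref{L:two}, a member of $\mc G_{ij}$ is adjacent to
$F_i$ and $F_j$, and to no other $F_k$.

(1) There are $n+4\binom n2=\binom{2n}2$ walls, and $F_i$ has $4(n-1)$ neighbors. Since $x$ was
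arbitrary, $D$ is regular.

(2) Two distinct nonadjacent walls have a common point, so we may take them to be $F_i$ and $F_j$.
Their common neighbors form $\mc G_{ij}$. The two members through $y$ are nonadjacent, and so are the
two through $y'$. By Lemma \ref{L:two}, applied at $y$, each of the former is adjacent to each of the
latter.

(3) We may take the two walls to be $F_i$ and $G\in\mc G_{ij}$. By (2), $G$ has two neighbors in
$\mc G_{ij}$. Let $k\notin\{i,j\}$, and let $w\neq x$ be a point of $L_{ik}$. The walls through $w$
are the $F_l$ with $l\notin\{i,k\}$, together with two members of $\mc G_{ik}$. The wall $G$ is not
among them, so it is adjacent to exactly two of them. One is $F_j$, and the other must be in
$\mc G_{ik}$. There are two choices of $w$, so $G$ has two neighbors in $\mc G_{ik}$. The total is
$2+2(n-2)$.

(4) Three pairwise intersecting walls $F,F',F''$ have a common point. Indeed, take $u\in F\cap F'$.
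If $u\notin F''$, then by Lemma \ref{L:two} the neighbor of $u$ in $F''$ lies in both $F$ and $F'$.
Applying Lemma \ref{L:two} at a common point, we see that no wall is adjacent to all three.
\end{proof}

We now recover the symbols as cliques of $D$. This is the classical method of recognizing a line
graph, due to Krausz.

\begin{Proposition}\label{P:symbols}
There are a set $\Omega$ of size $2n$ and a bijection from the walls to the two-element subsets of
$\Omega$, such that two distinct walls intersect if and only if the corresponding subsets are disjoint.
\end{Proposition}

\begin{proof}
Put $m=2n-2\geq4$, and let $\Delta$ be the graph induced by $D$ on the neighbors of a wall $F$. By
Lemma \ref{L:D}, $\Delta$ has $2m$ vertices, is $m$-regular, and has no three pairwise nonadjacent
vertices. Moreover, two nonadjacent vertices of $\Delta$ have exactly two common neighbors in $\Delta$,
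and these are nonadjacent. They are the two neighbors of $F$ on the $4$-cycle of Lemma \ref{L:D}(2).

Choose a vertex $v$ of $\Delta$. Let $U$ be the set of its $m$ neighbors, and let $W$ be the set of the
other $m-1$ vertices. Then $W$ is a clique. Each vertex of $W$ has two neighbors in $U$, and
$2(m-1)>m$. So some $u\in U$ has at least two neighbors in $W$. If $u$ were nonadjacent to some
$w\in W$, these would be adjacent common neighbors of $u$ and $w$. Hence $u$ is adjacent to all of $W$,
and its neighborhood is $W\cup\{v\}$. The non-neighbors of $u$ form a clique as well. Therefore
$\Delta$ is the union of the two disjoint cliques
$$
W\cup\{u\}\qquad\text{and}\qquad(U\setminus\{u\})\cup\{v\},
$$
each of size $m$. By regularity, every vertex has exactly one neighbor in the other clique. So these
are the only cliques of size $m$ in $\Delta$.

Let $\Omega$ be the set of cliques of size $2n-1$ in $D$. We have shown that each wall $F$ belongs to
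exactly two members of $\Omega$, that these meet only in $F$, and that they cover the neighbors of $F$.
Thus
$$
|\Omega|=\frac{2}{2n-1}\binom{2n}2=2n.
$$
Sending a wall to its two cliques is injective, and it is bijective by counting. Two distinct walls are
adjacent in $D$ exactly when they belong to a common member of $\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:graph}]
The $n$ walls through a point $x$ intersect pairwise. By Proposition \ref{P:symbols}, they correspond
to a perfect matching $\varphi(x)$ of $\Omega$.

Let $x\neq y$. Choose a line $L$ through $x$ that contains a point closer to $y$, and a wall through
$x$ that omits $L$. By convexity this wall does not contain $y$. So $\varphi$ is injective. By Lemma
\ref{L:basic}(2), $|X|=1\cdot3\cdots(2n-1)$, and so $\varphi$ is bijective.

By Proposition \ref{P:local}, adjacent points lie in exactly $n-2$ common walls. Their images are
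therefore adjacent in $\Phi_n$. Both graphs have valency $n(n-1)$, so $\varphi$ is an isomorphism. The
assertion about types is Lemma \ref{L:basic}(4).
\end{proof}

\section{\textbf{Some explicit computations.}}

We finish by proving Theorem \ref{T:exist}. The implication (a)$\Rightarrow$(b) is Example
\ref{X:scheme}. The converse direction of the cycle requires the following examples.

\begin{proof}[Proof that (c) implies (a)]
For $\alpha=1$ and $\alpha=2$ we have the class scheme and the matching scheme. For $n=2$ we take the
complete graph on $\alpha+1$ vertices.

Let $n=3$. By (\ref{E:b}) and (\ref{E:cb}),
$$
g_\tau^2=3\alpha+(\alpha-1)g_\tau+3g_{(3)}.
$$
So $g_\tau$ generates the algebra, and the numbers $b_{\lambda\mu}$ determine all its structure
constants. These numbers are exactly those of a strongly regular graph with parameters
$$
\big((1+\alpha)(1+2\alpha),\ 3\alpha,\ \alpha-1,\ 3\big).
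$$
For $\alpha=4$, the parameters $(45,12,3,3)$ belong to the collinearity graph of the generalized
quadrangle of order $(4,2)$. For $\alpha=10$, the parameters $(231,30,9,3)$ belong to the Cameron graph.
Its vertices are the pairs of points of the Steiner system $S(3,6,22)$, and two pairs are adjacent if
they are disjoint and lie in a common block. See \cite{BVM} for both graphs.
\end{proof}

For the remaining implication we need two multiplicities. Substituting (\ref{E:norm}) in Lemma
\ref{L:spectrum} gives
\begin{align}
m_{(n-1,1)}&=\frac{\alpha n(n-1)\big(\alpha(n-2)+1\big)}{\alpha(n-2)+2},\label{E:m1}\\
m_{(n-2,2)}&=\frac{\alpha^2n(n-1)(n-2)(n-3)\big(\alpha(n-4)+1\big)\big(\alpha(n-1)+1\big)}
{2(\alpha+1)\big(\alpha(n-3)+2\big)\big(\alpha(n-4)+2\big)},\label{E:m2}
\end{align}
where $n\geq4$ in the second formula. For instance, at $\alpha=2$ and $n=4$ they give $20$ and $14$,
the dimensions of the representations $(6,2)$ and $(4,4)$ of $S_8$.

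\begin{proof}[Proof that (b) implies (c)]
By Lemma \ref{L:basic}(3), $\alpha$ is an integer. We may assume that $\alpha\geq3$ and $n\geq3$.

Put $M=\alpha(n-2)+2$. Since (\ref{E:m1}) is an integer, $M$ divides $\alpha n(n-1)$. Hence $M$ divides
$$
\alpha n(n-1)-(n+1)M=2(\alpha-n-1).
$$
If $n=3$, this says that $\alpha+2$ divides $12$, so $\alpha=4$ or $\alpha=10$.

Let $n\geq4$. If $\alpha<n+1$, then $0<2(n+1-\alpha)<M$, because $\alpha>2$. If $\alpha>n+1$, then
$0<2(\alpha-n-1)<2\alpha<M$. Both are impossible, so $\alpha=n+1$. Formula (\ref{E:m2}) becomes
$$
m_{(n-2,2)}=\frac{(n+1)^2n^3(n-1)(n-2)(n-3)(n^2-3n-3)}{2(n+2)\,Q\,(n^2-3n-2)},
\qquad Q=(n-1)^2-2.
$$
Let $Q'$ be the odd part of $Q$. Modulo $n+1$, $n$, $n-1$, $n-2$ and $n-3$, the number $Q$ is congruent
to $2,-1,-2,-1$ and $2$, respectively. So $Q'$ is coprime to these five factors, and it must divide
$n^2-3n-3=Q-(n+2)$. It follows that $Q'$ divides $n+2$, and therefore also $Q-(n+2)(n-4)=7$.

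Since $4$ does not divide $Q$, we obtain $Q\leq14$. Thus $n=4$ or $n=5$. The corresponding values of
$m_{(n-2,2)}$ are $400/7$ and $3375/7$, and neither is an integer. So no case with $n\geq4$ and
$\alpha\geq3$ occurs.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BI} E. Bannai and T. Ito, {\em Algebraic Combinatorics I: Association Schemes},
Benjamin/Cummings, 1984.

\bibitem{BD} H. Ben Dali, Integrality in the Matching-Jack conjecture and the Farahat--Higman algebra,
{\em Trans. Amer. Math. Soc.} 376 (2023).

\bibitem{BCHW} A. E. Brouwer, A. M. Cohen, J. I. Hall and H. A. Wilbrink, Near polygons and Fischer
spaces, {\em Geom. Dedicata} 49 (1994), 349--368.

\bibitem{BVM} A. E. Brouwer and H. Van Maldeghem, {\em Strongly Regular Graphs},
Cambridge University Press, 2022.

\bibitem{BW} A. E. Brouwer and H. A. Wilbrink, The structure of near polygons with quads,
{\em Geom. Dedicata} 14 (1983), 145--176.

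\bibitem{CDS} K. Coolsaet, J. Degraer and E. Spence, The strongly regular $(45,12,3,3)$ graphs,
{\em Electron. J. Combin.} 13 (2006), R32.

\bibitem{DB} B. De Bruyn, {\em Near Polygons}, Birkh\"auser, 2006.

\bibitem{DV} B. De Bruyn and P. Vandecasteele, Near polygons with a nice chain of sub-near polygons,
{\em J. Combin. Theory Ser. A} 108 (2004), 297--311.

\bibitem{GJ} I. P. Goulden and D. M. Jackson, Connection coefficients, matchings, maps and combinatorial
conjectures for Jack symmetric functions, {\em Trans. Amer. Math. Soc.} 348 (1996), 873--892.

\bibitem{Mac} I. G. Macdonald, {\em Symmetric Functions and Hall Polynomials}, second edition,
Oxford University Press, 1995.

\bibitem{SY} E. Shult and A. Yanushka, Near $n$-gons and line systems,
{\em Geom. Dedicata} 9 (1980), 1--72.

\bibitem{St} R. P. Stanley, Some combinatorial properties of Jack symmetric functions,
{\em Adv. Math.} 77 (1989), 76--115.

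\bibitem{TY} M. Tomiyama and N. Yamazaki, Characterization of the group association scheme of the
symmetric group, {\em European J. Combin.} 19 (1998), 237--255.

\end{thebibliography}

\end{document}
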